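\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\sP}{\#\mathsf{P}}

\begin{document}

\title{\Large\bf Dimensions of the irreducible representations of the Yangians\\
associated with $\osp(1|2n)$ and $\sll(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that computing the dimension of a finite-dimensional irreducible
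Yangian module from its Drinfeld polynomials is $\sP$-hard for each fixed Lie
superalgebra $\osp_{1|2n}$ with $n\geqslant1$ and each fixed Lie algebra $\sll_N$ with
$N\geqslant3$. Unless all counting problems in $\sP$ can be solved in polynomial time,
$\sll_2$ is therefore the only member of the two series with an efficient dimension formula.
The proof encodes planar graphs in dual canonical basis elements of polynomial degree
for the Grassmannians of $3$-planes.
\end{abstract}

\section{Introduction}

The finite-dimensional irreducible modules over the Yangian $\Y(\g)$ of a simple Lie
algebra are labelled by tuples $P=(P_i(u))$ of monic polynomials \cite{d}. Molev
\cite{m1,m2} obtained the same labelling for $\g=\osp_{1|2n}$, and the classification for all
orthosymplectic Yangians has now been completed by Huang and Lu \cite{hlu}. The next
task is to describe the module $L(P)$ with a given label, and first of all to find its dimension.

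For $\sll_2$ this is easy. Every $L(P)$ is a tensor product of evaluation modules,
which are read off from the roots of $P$ \cite{cp}. For $\osp_{1|2}$ such a description
covers a wide class of modules, but not all of them \cite{m1}. For $\sll_N$ the characters are determined by
Kazhdan--Lusztig type algorithms \cite{nak,cdfl}, which involve exponentially many terms.
Efficient formulas are known only for special families. One might
hope for a general one at least in the smallest cases $\osp_{1|2}$ and $\sll_3$.
We show that already in these cases the dimension is as hard to compute as the permanent.

To state this precisely, take polynomials $P_i(u)$ with roots in $\frac12\ZZ$ and present them
by the lists of their roots, repeated according to multiplicity and written in unary.
The number of digits of $\dim L(P)$ is then polynomial in the size of the input. A function is
{\em $\sP$-hard} if every counting problem in $\sP$ can be solved in polynomial time with
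an oracle for that function.

Hardness results for Kostka numbers and Littlewood--Richardson coefficients \cite{nar}, and
for the evaluation of highest weight vectors \cite{bdi}, are the closest predecessors known to us.
Those multiplicities become computable in polynomial time once the rank is fixed. In
our theorem the algebra is fixed, and only the Drinfeld polynomials vary.

The argument has three steps. A residue formula for the contravariant form reduces
$\osp_{1|2n}$ to $\sll_{2n+1}$. Next, the dimensions of $\Y(\sll_N)$-modules turn out to
determine, in polynomial time, the values of the dual canonical basis of
$\mathrm{SL}_N$-invariants at arbitrary rational vectors. Finally, for a planar graph we construct
a basis element for $\mathrm{SL}_3$ whose value reveals the number of vertex covers. The difficulty
is to keep the degree of this element polynomial in the size of the graph. We obtain the following.

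\begin{mthm}
Let $\g$ be one of the Lie superalgebras $\osp_{1|2n}$ with $n\geqslant1$, or one of
the Lie algebras $\sll_N$ with $N\geqslant3$. Then the function
$P\mapsto\dim L(P)$ for the Yangian $\Y(\g)$ is $\sP$-hard.
\end{mthm}

\section{Definitions and preliminaries}

\subsection{Yangians}

Set $I=\{1,\dots,N-1\}$ for $\sll_N$ and $I=\{1,\dots,n\}$ for $\osp_{1|2n}$. The Yangian
is generated by elements $h_{ir}$ and $x^\pm_{ir}$ with $i\in I$ and $r\geqslant0$. The parity
$p_i$ of $x^\pm_{ir}$ is odd only for the node $i=n$ of $\osp_{1|2n}$, and the $h_{ir}$ are even
and commute. Put $h_i(u)=1+\sum_r h_{ir}u^{-r-1}$, and put $x_i^\pm[f]=\sum_r f_r\,x^\pm_{ir}$
for a polynomial $f(z)=\sum_r f_rz^r$. We need only the relations
\begin{equation}\label{rel}
\begin{aligned}
\big[x_i^+[f],x_j^-[g]\big]&=\delta_{ij}\oint f(z)\,g(z)\,h_i(z),\\
h_i(u)\,x_j^\pm[f]&=x_j^\pm\big[f(z)\,\varphi_{ij}(u-z)^{\pm1}\big]\,h_i(u).
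\end{aligned}
\end{equation}
Here the bracket is the supercommutator, $\oint$ takes the coefficient of $z^{-1}$, and
rational functions are expanded in $u^{-1}$. We have
\[
\varphi_{ii}(u)=\frac{u+1}{u-1},\qquad \varphi_{i,i\pm1}(u)=\frac{u-1/2}{u+1/2},\qquad
\varphi_{ij}(u)=1\quad\text{for}\quad|i-j|>1,
\]
except that for the odd node
\[
\varphi_{nn}(u)=\frac{(u+1)(u-1/2)}{(u-1)(u+1/2)}.
\]
See \cite{d,gtl} for $\sll_N$. For $\osp_{1|2n}$ these are the Gaussian generators of
\cite{m1,mr}, rescaled, with the argument of the $i$-th series shifted by $i/2$.

The irreducible module $L(P)$ is generated by a vector $\xi$ with $x^+_{ir}\xi=0$ and
\[
h_i(u)\,\xi=\psi_i(u)\,\xi,\qquad \psi_i(u)=P_i(u+1)/P_i(u).
\]
For $\osp_{1|2n}$ these $P_i$ are the Drinfeld polynomials of \cite{m2}, up to the same shifts.

\subsection{The dual canonical basis}

Let $\Ac_{N,m}$ be the algebra of $\mathrm{SL}_N$-invariant polynomials in $m$ vectors
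$v_1,\dots,v_m\in\CC^N$, which we regard as the columns of a matrix. It is the homogeneous
coordinate ring of a Grassmannian, and it is factorial. Its part of degree $r$ in the
Pl\"ucker coordinates is an irreducible $\gl_m$-module. The Chevalley generators act by
$E_c=v_c\,\partial/\partial v_{c+1}$ and $F_c=v_{c+1}\,\partial/\partial v_c$. The dual canonical
(upper global) basis $\{b_T\}$ is labelled by the semistandard tableaux $T$ with $N$ rows,
$r$ columns and entries at most $m$, with their usual crystal structure. It spans the same
lattice as the standard monomials. So $b_T$ has integer coefficients and is
nonzero modulo every prime. We use the following known properties.

\smallskip
\noindent{\bf (A)} \cite{kas}, \cite[Ch.~27]{lus}. The kernel of $E_c$ is spanned by the basis vectors killed by
the crystal operator $\tilde e_c$. The last nonzero divided power $F_c^{(d)}b_T$ is the basis
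vector labelled by $\tilde f_c^{\,d}T$. Now restrict to a standard Levi subalgebra. Let
$V_{\leqslant\lambda}$ and $V_{<\lambda}$ be the sums of the isotypic components of types
$\leqslant\lambda$ and $<\lambda$ in the dominance order. Both are spanned by basis vectors. If
$b_T$ is a highest vector of weight $\lambda$ for the Levi subalgebra, then the crystal component of $T$ gives
the dual canonical basis of the submodule generated by $b_T$ in $V_{\leqslant\lambda}/V_{<\lambda}$.

\smallskip
\noindent{\bf (B)} Call a Pl\"ucker coordinate {\em solid} if its columns are consecutive. The product
of $b_T$ and a solid coordinate is the basis element obtained by adjoining that column to $T$.
The quotient of $\Ac_{N,m}$ in which the solid coordinates equal $1$ is the Grothendieck ring of a category of
modules over the quantum loop algebra of $\sll_N$ \cite[Sec.~13]{hl}. The element $b_T$ goes to the class of an
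irreducible module \cite[Thms~3.17 and 5.8]{cdfl}, \cite{hklp}; both bases come from the common
triangular basis of \cite{qin}. By \cite{gtl}, this module has the same dimension as a
$\Y(\sll_N)$-module $L(P_T)$. The multiplicities of the roots of $P_T$ are
explicit linear functions of the multiplicities of the entries in the rows of $T$.
There are at most $rm$ roots, they have size $O(m)$, and
the roots of the $i$-th polynomial lie in $i/2+\ZZ$.

The quotient is generated by the coordinates whose columns form an interval with one interior element removed. These
correspond to the fundamental modules, of dimensions $\binom Ni$. Put
\[
\gamma(a)=\Big(1,a,\tbinom a2,\dots,\tbinom a{N-1}\Big).
\]
On the vectors $\gamma(1),\dots,\gamma(m)$ the solid coordinates equal $1$, and the generators equal
the corresponding numbers $\binom Ni$. Hence
\begin{equation}\label{dim}
\dim L(P_T)=b_T\big(\gamma(1),\dots,\gamma(m)\big),\qquad 1\leqslant\dim L(P_T)\leqslant2^{Nrm}.
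\end{equation}

\smallskip
\noindent{\bf (C)} The algebra $\Ac_{N,m}$ is a cluster algebra \cite{sc}. Its cluster variables
are irreducible \cite{gls} and belong to the basis \cite{kkko}. For a seed with variables $x_j$ and exchange
matrix $[b_{jk}]$, put $y_k=\prod_jx_j^{b_{jk}}$ for each mutable $k$. By \cite{qin,kk},
in every seed
\begin{equation}\label{point}
b_T=x^g\,F(y),
\end{equation}
where $F$ is a polynomial with nonnegative coefficients and constant term $1$.
Under mutation at $k$ we have $y_k'=y_k^{-1}$ and $g_k'=-g_k$, while for $j\ne k$
\begin{equation}\label{mut}
y_j'=y_j\,y_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}},\qquad
g_j'=g_j+[g_k]_+[b_{jk}]_+-[-g_k]_+[-b_{jk}]_+ ,
\end{equation}
where $[a]_+=\max(a,0)$. Comparing the two expressions \eqref{point} gives
\begin{equation}\label{Fmut}
F(y)=(1+y_k)^{[-g_k]_+}\,(1+y_k^{-1})^{-[g_k]_+}\,F'(y').
\end{equation}

\smallskip
We will need the initial seed only for $N=3$. Its variables $x_{ij}$, with $1\leqslant i\leqslant3$ and
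$1\leqslant j\leqslant m-3$, are the Pl\"ucker coordinates with columns
$\{1,\dots,3-i\}\cup\{4-i+j,\dots,3+j\}$. There is one more variable $x_{0j}=x_{i0}$, with columns
$\{1,2,3\}$. The mutable variables are those with $1\leqslant i\leqslant2$ and $1\leqslant j\leqslant m-4$. Up to a
simultaneous inversion,
\begin{equation}\label{rect}
y_{ij}=\frac{u_{ij}\,u_{i+1,j+1}}{u_{i+1,j}\,u_{i,j+1}},\qquad u_{ij}=\frac{x_{ij}}{x_{i-1,j-1}}.
\end{equation}
So any values of the $y_{ij}$ are realized by taking the $x_{ij}$ to be monomials in them with exponents of size $O(m)$.
Each Pl\"ucker coordinate is a Laurent polynomial in this seed with bounded exponents.

In this seed the vector $g$ is determined by the condition that $T$ is the row-wise union of the
columns of the $x_{ij}$, taken with multiplicities $g_{ij}$ \cite[Sec.~7]{cdfl}. The mutable entries of $g$ may be
prescribed arbitrarily: if every frozen entry equals the sum of their absolute values, the union is a semistandard tableau.

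\section{Highest weight representations}

The following reduction is a Yangian counterpart of the correspondences between orthosymplectic, twisted and
untwisted quantum affine algebras in \cite{xz,kkko4}. The use of residue pairings
follows Negu\c t \cite{neg}.

\begin{prop}\label{prop:osp}
Let $P=(P_1,\dots,P_{2n})$, where the roots of $P_i$ lie in $i/2+\ZZ$, and set
$\overline P_i=P_iP_{2n+1-i}$ for $i=1,\dots,n$. Then the $\Y(\sll_{2n+1})$-module $L(P)$ and the
$\Y(\osp_{1|2n})$-module $L(\overline P)$ have the same dimension.
\end{prop}

\begin{proof}
For either algebra, \eqref{rel} shows that the module is spanned by the vectors
$x^-_{i_k}[f_k]\cdots x^-_{i_1}[f_1]\,\xi$. Pair such a vector with
$x^+_{j_k}[g_k]\cdots x^+_{j_1}[g_1]$ by taking the coefficient of $\xi$. By irreducibility,
the dimension of the span of these vectors for a fixed $k$ is the rank of the pairing.

Put $\Phi_{ij}=(-1)^{p_ip_j}\varphi_{ij}^{-1}$, so that $\Phi_{ij}(u)\Phi_{ji}(-u)=1$. Write
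$f=\prod_a f_a(z_a)$ and $g=\prod_a g_a(z_a)$, and extend the pairing linearly to all polynomials.
Move the raising operators to the right by \eqref{rel}. Up to a sign depending only on the weight, the pairing equals
\begin{equation}\label{pair}
\sum_\sigma\oint f(z_1,\dots,z_k)\,g(z_{\sigma(1)},\dots,z_{\sigma(k)})\prod_a\psi_{i_a}(z_a)
\prod_{\substack{a<b\\ \sigma^{-1}(a)>\sigma^{-1}(b)}}\Phi_{i_bi_a}(z_b-z_a).
\end{equation}
The sum is over the permutations with $i_{\sigma(c)}=j_c$ for all $c$. The integral is
over large circles with $|z_1|\ll\dots\ll|z_k|$.

Evaluate \eqref{pair} by residues, first in $z_1$, then in $z_2$, and so on. We get a finite sum of
iterated residues at points of $(\frac12\ZZ)^k$, each depending on finite jets of $f$ and $g$.
Polynomials have arbitrary jets at finitely many points. So the rank is that of the following local pairing.
The indices $i$ are replaced by pairs $p=(i,a)\in I\times\frac12\ZZ$, and $f,g$ by formal power series.
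The pairing is given by \eqref{pair}, with iterated residues at $0$ and with the germs
\[
\psi_p(z)=\psi_i(a+z),\qquad \Phi_{pq}(z)=\Phi_{ij}(a-b+z)\quad\text{for}\quad q=(j,b).
\]

This rank does not change if the $\psi_p$ are multiplied by invertible power series, since these
can be absorbed in $f$. Suppose next that the $\Phi_{pq}$ are multiplied by invertible series $w_{pq}$ with
\begin{equation}\label{unit}
w_{pq}(z)\,w_{qp}(-z)=1,\qquad w_{pp}(0)=1.
\end{equation}
We can write $w_{pq}(z-z')=s_{pq}(z,z')/s_{qp}(z',z)$ with invertible $s_{pq}$. For $p\ne q$ take one of
the two series to be $1$, and for $p=q$ take $s_{pp}=1+w_{pp}(z-z')$. The new factor in \eqref{pair} is then
\[
\prod_{c<d}s_{p_{\sigma(c)}p_{\sigma(d)}}(z_{\sigma(c)},z_{\sigma(d)})\ \prod_{a<b}s_{p_ap_b}(z_a,z_b)^{-1}.
\]
The first product is absorbed in $g$ and the second in $f$. So the rank is again unchanged.

For $\sll_{2n+1}$ only the pairs $(i,a)$ with $a\in i/2+\ZZ$ contribute. Put $i'=2n+1-i$.
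Since $i$ and $i'$ have opposite parities, $(i,a)\mapsto(\min(i,i'),a)$ is a bijection
from these pairs onto $\{1,\dots,n\}\times\frac12\ZZ$. Under this bijection the functions for $\osp_{1|2n}$ are
$\psi_i\psi_{i'}$ and $\pm\Phi_{ij}\Phi_{ij'}$, where the minus sign occurs exactly when $i,j\in\{n,n+1\}$.
By parity, the extra factors $\psi_{i'}$ and $\Phi_{ij'}$ have no zeros or poles at the points concerned.
Conditions \eqref{unit} hold, because $-\Phi_{n,n+1}(0)=1$. Hence the ranks agree for every $k$.
\end{proof}

\section{Dimensions and values of invariants}

Formula \eqref{dim} evaluates $b_T$ at one special matrix. We will show that these special values
determine the values at other matrices efficiently. Fix $N\geqslant3$.

\begin{lem}\label{lem:pad}
{\rm(i)} If $a_1<\dots<a_m\leqslant m'$, then $b_T(v_{a_1},\dots,v_{a_m})$ is the basis element of
$\Ac_{N,m'}$ whose tableau is obtained from $T$ by replacing each entry $c$ with $a_c$.

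{\rm(ii)} Let $T$ have three rows, and let $T^+$ be obtained by adding constant rows with entries
$m+1,\dots,m+N-3$. Then $b_{T^+}(M\oplus1_{N-3})=b_T(M)$ for all $3\times m$ matrices $M$.
\end{lem}

\begin{proof}
By (A), a sum of weight spaces which is irreducible over a standard Levi subalgebra inherits its own dual
canonical basis. This gives (ii), and also (i) in the case $a_c=c$. If $b_T$ does not involve $v_{c+1}$, the last nonzero
divided power of $F_c$ renames $v_c$ as $v_{c+1}$. The general case of (i) follows.
\end{proof}

The next substitution, by the intersection of a line with a hyperplane, is the one which occurs in Fraser's braid group action \cite{fr}.

\begin{lem}\label{lem:sub}
Suppose that $f=b_T$ has degree $d$ in $v_i$ and does not involve $v_{i+1},\dots,v_{i+N}$. Let $\tilde f$ be
obtained from $f$ by replacing $v_i$ with
\begin{equation}\label{w}
w=\det(v_{i+1},v_{i+2},\dots,v_{i+N})\,v_i-\det(v_i,v_{i+2},\dots,v_{i+N})\,v_{i+1}.
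\end{equation}
Then $\tilde f=\pm b_{T'}$, and $T'$ can be computed from $T$ in polynomial time.
\end{lem}

\begin{proof}
Consider the Levi subalgebra $\gl_{N+1}$ acting on $v_i,\dots,v_{i+N}$, and put
$\Delta=\det(v_i,\dots,v_{i+N-1})$. By (B), $f\Delta^d$ is a basis element. It is a highest vector
of weight $\lambda=(2d,d,\dots,d,0)$.

We first check that $\tilde f$ lies in the submodule $U$ generated by $f\Delta^d$. Let $\ell$ be a linear form on $\CC^N$. Put
$X_a=\ell(v_{i+a})$, and let $Y_a$ be the signed determinant with $v_{i+a}$ omitted, so that
$\sum_{a=0}^NX_aY_a=0$. The polynomials of bidegree $(d,d)$ in $X$ and $Y$ modulo this relation form an irreducible module with
highest vector $(X_0Y_N)^d$. It contains $\ell(w)^d=(X_0Y_0+X_1Y_1)^d$. So one element of the enveloping algebra,
independent of $\ell$, takes $\ell(v_i)^d\Delta^d$ to $\ell(w)^d$. As a function of $v_i$, the polynomial $f$ is a
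combination of powers $\ell(v_i)^d$. Hence $\tilde f\in U$.

Let $J$ be the space of vectors of weight $(d,\dots,d)$ killed by $E_i$ and by $E_{i+2},\dots,E_{i+N-1}$.
It contains $\tilde f$. By the Littlewood--Richardson rule for two rectangles of equal width, an irreducible module of type $\mu$
meets $J$ in dimension at most one, and nontrivially only if $\mu_1+\mu_{N+1}=2d$.
All types in our algebra have $\mu_{N+1}=0$. If $\mu\leqslant\lambda$ and $\mu_1=2d$, this forces
$\mu=\lambda$. Therefore $J\cap V_{<\lambda}=0$.

By (A), the line $J\cap U$ is spanned modulo $V_{<\lambda}$ by a basis vector $b_{T'}\in J$. Thus
$\tilde f-c\,b_{T'}\in J\cap V_{<\lambda}=0$ for some scalar $c$. The map \eqref{w} is dominant in every
characteristic, so the integral polynomial $\tilde f$ is nonzero modulo every prime. Hence $c=\pm1$.

The tableau $T'$ is the unique element of the crystal component of $f\Delta^d$ which has weight
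$(d,\dots,d)$ and is killed by $\tilde e_i,\tilde e_{i+2},\dots,\tilde e_{i+N-1}$. As $N$ is fixed, this component has polynomially many elements.
\end{proof}

\begin{prop}\label{prop:eval}
With an oracle for the dimensions of the $\Y(\sll_N)$-modules $L(P_T)$, the following can be done in polynomial time:
given $T$, a rational $N\times m$ matrix $M$ with nonzero columns, and a binary integer $H$ with
$0<b_T(M)\leqslant H$, compute $b_T(M)$.
\end{prop}

\begin{proof}
We first replace the columns by points of the curve $\gamma$. After adding small multiples of the other rows to the first,
we may assume that the first entry of each column is nonzero. Identify $\QQ^N$ with the dual of the space of polynomials of degree
less than $N$, so that $\gamma(a)$ is evaluation at $a$. Write a column as
$\sum_{j=0}^{N-1}c_j\gamma(j)$, and build it up by adding its nonzero terms one at a time.

Consider a step $\mu=\mu'+c_j\gamma(j)$ with $\mu'\ne0$. Choose distinct integers $s_1,\dots,s_{N-2}$ different from $j$ such that
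the polynomial $\chi(z)=\prod_a(z-s_a)$ satisfies
\[
\mu(\chi)\ne0,\qquad \mu\big((z-j)\chi\big)\ne0,\qquad \mu\big((z-s_a)\chi\big)\ne0\quad\text{for all }a.
\]
None of these expressions vanishes identically in the $s_a$. Indeed, $\mu$ is nonzero and is not proportional to $\gamma(j)$. It does not
kill all polynomials of degree at most $N-2$, since it either has at most $N-1$ terms or satisfies $\mu(1)\ne0$.
So the $s_a$ can be found in a bounded range.

Put $t=\mu(z\chi)/\mu(\chi)$. The vectors $\gamma(s_1),\dots,\gamma(s_{N-2}),\gamma(t)$ span a hyperplane which contains $\mu$ but not
$\gamma(j)$. So \eqref{w}, applied to $\mu'$, $\gamma(j)$ and these $N-1$ vectors, is a nonzero multiple of $\mu$.
Apply Lemmas~\ref{lem:pad}(i) and \ref{lem:sub} at most $N-1$ times for each column. We obtain a tableau $T'$ and rational numbers
$t_1,\dots,t_{m'}$ and $\rho\ne0$, all of polynomial size, with
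\[
b_{T'}\big(\gamma(t_1),\dots,\gamma(t_{m'})\big)=\pm\rho\,b_T(M).
\]

The left side is a rational number with a known denominator, and we have a bound on its size. By the Chinese remainder theorem it suffices to
find it modulo polynomially many primes $p>N$, of polynomial magnitude, which divide no denominator of the $t_c$.
Choose integers $a_c\equiv t_c\pmod p$ with $(c-1)p<a_c\leqslant cp$. Then $\gamma(a_c)\equiv\gamma(t_c)\pmod p$.
By Lemma~\ref{lem:pad}(i) and \eqref{dim}, the number $b_{T'}(\gamma(a_1),\dots,\gamma(a_{m'}))$ is the dimension of an
irreducible module whose Drinfeld polynomials have polynomial size.
\end{proof}

\section{Seeds associated with planar graphs}

From now on $N=3$. The calculus in the next subsection is that of Demazure weaves and their Lusztig cycles
\cite{cggl}. We recall what we need.

\subsection{Words and marks}

Take a word $(i_1,i_2,\dots)$ in the letters $1$ and $2$. An {\em interval} is a pair $I=(k,k^+)$ of
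consecutive occurrences of the same letter. Define a skew-symmetric matrix on the intervals as follows. We set $b_{IJ}=1$ if $I$ begins
where $J$ ends. We also set $b_{IJ}=1$ if $I=(k,k^+)$ and $J=(l,l^+)$ with $k<l<k^+<l^+$. All entries not determined by these rules are zero.
For the word $(21)^{m-3}$ the quiver is a strip of oriented triangles, isomorphic to its opposite.
By \eqref{rect} we may identify it with the mutable part of the initial seed of $\Ac_{3,m}$.

Assign parameters $t_k$ to the letters so that $y_{(k,k^+)}=t_k/t_{k^+}$. We use two moves:
\begin{align}
(i,j,i)&\to(j,i,j), & (a,b,c)&\to\Big(\frac{bc}{a+c},\ a+c,\ \frac{ab}{a+c}\Big),\label{braid}\\
(i,i)&\to(i), & (a,b)&\to a+b.\label{merge}
\end{align}
The {\em braid move} \eqref{braid} is the mutation at the interval between the outer letters \cite{fg}.
The {\em merge} \eqref{merge} is the mutation at the interval between the two letters. That vertex is then
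{\em retired}: it stays in the seed, but is never mutated again. Its only neighbours among the intervals are the preceding and the
following interval of the same letter, so the remaining intervals form the quiver of the shorter word. In both cases
\eqref{mut} shows that the formula $y_{(k,k^+)}=t_k/t_{k^+}$ is preserved.

A row of the exchange matrix mutates by the $\min$-tropical form of the rule for the $y_j$. So each retired vertex $\alpha$
assigns integers $\mu_k$, its {\em marks}, to the letters, in such a way that
\begin{equation}\label{row}
b_{\alpha,(k,k^+)}=\mu_k-\mu_{k^+}.
\end{equation}
When $\alpha$ retires, its mark is $1$ on the merged letter and $0$ elsewhere. Afterwards the marks obey the tropical forms of
\eqref{braid} and \eqref{merge}. We need only the cases
\begin{equation}\label{marks}
(0,0,c)\to(c,0,0),\qquad (0,1,0)\to(1,0,1),\qquad (a,b)\to\min(a,b).
\end{equation}
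The entry between two retired vertices changes at a move only if both have nonzero marks on letters involved in that move.

We regard \eqref{braid} as the {\em head} $(i,j)$ passing to the right over a letter $i$, which becomes $j$.
The two heads are $A=(2,1)$ and $B=(1,2)$. The word $H=AB=(2,1,1,2)$ passes over the letter $1$ and leaves it unchanged.
By \eqref{marks}, an unmarked head stays unmarked and preserves the marks of the letters it passes. A head whose second letter is marked
stays so, and it marks every unmarked letter it passes.

We write $1^\alpha$, $2^\alpha$ for letters marked by $\alpha$, and $B^\alpha=(1,2^\alpha)$. Two sequences of moves create a new vertex $\alpha$ and
leave marked letters behind. The first is
\begin{equation}\label{two}
HH\ \to\ A\,B^\alpha\,1\,1\,2\ \to\ A\,2^\alpha2^\alpha B^\alpha\,2\ \to\ A\,2^\alpha2^\alpha B\ \to\ 1^\alpha1^\alpha H.
\end{equation}
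Its first and third steps are merges, and $\alpha$ retires at the first one. The second is
\begin{equation}\label{three}
\begin{aligned}
HHH\,1\,H\ &\to\ A\,B^\alpha\,1\,1\,H\,1\,H\ \to\ A\,B^\alpha\,1\,1\,1\,HH\ \to\ A\,2^\alpha2^\alpha2^\alpha B^\alpha HH\\
&\to\ A\,2^\alpha2^\alpha2^\alpha B\,1\,1\,H\ \to\ 1^\alpha1^\alpha1^\alpha H\,1\,1\,H.
\end{aligned}
\end{equation}
Its first and fourth steps each consist of two merges, which take $BHH$ to $B\,1\,1\,2\,H$ and then to $B\,1\,1\,H$.
Again $\alpha$ retires at the first merge.

\subsection{The construction}

Let $G=(V,E)$ be a $3$-regular planar graph. In polynomial time one can place its vertices on a line and divide its edges into
{\em upper} and {\em lower} ones, so that no two edges of the same kind cross \cite{bgr}. Let $G'=(V',E')$ be obtained by subdividing each
upper edge once. We identify the new vertex with that edge. Below, {\em polynomial} means bounded by a fixed polynomial in $|V|$.

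\begin{prop}\label{prop:seed}
One can compute in polynomial time an integer $m$ and a sequence of mutations of the initial seed of $\Ac_{3,m}$, both of polynomial size,
with the following properties.

{\rm(i)} The final seed contains a set of mutable vertices $R=V'\sqcup E'$ such that $b_{e\alpha}=1=-b_{\alpha e}$ whenever $\alpha$ is an end of $e$,
and all other entries between vertices of $R$ vanish.

{\rm(ii)} All cluster variables occurring in the sequence have polynomial degree, and all entries of the exchange matrices are polynomial.
\end{prop}

\begin{proof}
Form a row of tokens as follows. For each $v\in V$ in order, write one token $a$ for each upper edge $a$ at $v$, followed by three tokens $v$.
Order the tokens $a$ so that the pairs of equal tokens $a$ do not cross. Join the tokens $a$ standing just before $v$ to the
first tokens $v$, in nested fashion. Join the remaining tokens as the lower edges prescribe. This gives a noncrossing perfect matching of the tokens,
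whose pairs are the edges of $G'$.

Start with the word $(21)^{3h}$, where $h$ is a sufficiently large multiple of $|V|$, so that $m=3h+3$. One braid move in each block of six letters
gives $(H\,1\,1)^h$. The first block will not be touched again. Only the marks of vertices of $R$ will be recorded.

{\em Step 1.} The word will have the form (unused blocks)(a run of letters $1$)(a power of $H$). We can insert two adjacent letters
$1^\alpha1^\alpha$ anywhere in the run. To do so, move the last two unused copies of $H$ to that place, apply \eqref{two}, and move the resulting $H$
to the right end of the run. The marks of the letters already in the run are preserved. Every noncrossing matching can be built by inserting adjacent pairs.
So we can create all tokens $a$ in the required order, as letters marked by new vertices $a$.
By the same operation, with the new vertex not counted in $R$, we insert unmarked pairs of letters. We put one such pair just before each token $a$, and one at the
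place of each $v\in V$.

{\em Step 2.} Treating the vertices $v$ from right to left, move further copies of $H$ so that the second letter of the pair at $v$ is surrounded as in
$HHH\,1\,H$.

{\em Step 3.} Apply \eqref{three} to each of these disjoint subwords, and call the new vertex $v$.

{\em Step 4.} Move the resulting copies of $H$ to the right end of the run, starting with the rightmost one.

The marked letters of the run now form the row of tokens, and differently marked letters are separated by unmarked ones. No move so far has involved the marks of two
different vertices of $V'$. So all entries between these vertices vanish.

{\em Step 5.} Treat the pairs of the matching from the innermost outwards. Let a pair consist of $1^\alpha$ on the left and $1^\beta$ on the right. The letters between them
are unmarked, and there is at least one. Merge them into a single letter. Merge $1^\alpha$ with this letter, and call the retired vertex $e$.
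By \eqref{row}, $b_{\alpha e}=1$ before this mutation, so $b_{e\alpha}=1$ after it. Now merge the resulting $1^e$ with $1^\beta$.
For the interval $J$ between them we have $b_{eJ}=b_{J\beta}=1$, so the mutation produces $b_{e\beta}=1$. The new letter is unmarked, and no other entry within $R$ has changed.
This proves (i).

For (ii), we first bound the degrees of the parameters $t_k$ as rational functions of the initial parameters. Let $u_i(t)=1+t\,e_{i,i+1}$ in $\mathrm{SL}_3$, and let
$\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the standard basis. To each gap between letters attach the product $u$ of the matrices $u_{i_k}(t_k)$ to its left.
Attach also the point $\pi_2=u\varepsilon_3$ and the line $\pi_1=u(\varepsilon_2\wedge\varepsilon_3)$ of the projective plane, which are incident.
The element $\pi_i$ changes only across a letter $i$. The parameter of that letter is the difference between the $(i,i+1)$ entries of $u$ on its two sides, and
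this entry is a ratio of two coordinates of $\pi_i$. So it suffices to bound the {\em degrees} of the $\pi_i$, that is, the least degrees of polynomial homogeneous coordinates.

Both moves preserve the product of the matrices involved. A merge creates no new element. A braid move $(i,j,i)\to(j,i,j)$ creates exactly one, of type $j$.
It is incident to the two distinct elements $\pi_i$ at the left and right ends of the triple. So it is their vector product, and its degree is at most the sum of their degrees.
Call the element $\pi_i$ immediately to the left of a head $(i,j)$ its {\em anchor}. The anchor does not change as the head moves. It is also unaffected by merges of the second letter of the head,
and by moves made entirely on one side of the head.

The initial degrees are at most $2$, and they are at most $4$ for the word $(H\,1\,1)^h$. Every braid move in Steps 1 and 2 is made by one of the heads of this word.
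So each of them raises the maximal degree by at most $4$, and the degrees after Step 2 have a polynomial bound $D$. Step 3 makes a bounded number of moves in each of several disjoint subwords,
so the degrees after it are at most $CD$ for a constant $C$. In Step 4 all anchors have degree at most $CD$, so each move adds at most $CD$.
Step 5 consists of merges. Thus all parameters have polynomial degree.

The initial parameters can be taken to be products of the initial $y_J^{\pm1}$. Hence, at every stage and for every interval $J$, the element
$y_J=\prod_jx_j^{b_{jJ}}$ is a quotient of two elements of $\Ac_{3,m}$ of polynomial degree. The $x_j$ are pairwise nonproportional irreducible elements of a factorial ring.
Therefore $|b_{jJ}|\deg x_j$ is polynomial. Each newly created variable occurs in $y_J$ for the preceding interval $J$ of the same letter, which exists because of the untouched block.
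So all degrees are polynomial, and so are the entries $b_{jJ}$. At each move, any other entry changes by at most the product of two such entries. This proves (ii).
\end{proof}

We also need to run the sequence backwards. The argument is a differential form of the tropical duality of \cite{nz}.

\begin{lem}\label{lem:lip}
Consider positive values of the variables along the sequence of Proposition~\ref{prop:seed}.

{\rm(i)} The logarithms of the cluster variables at any stage are Lipschitz functions of the logarithms of the initial ones, with a polynomial constant.

{\rm(ii)} The vector $(\log y_k)$ at any stage is a Lipschitz function of this vector at any other stage, with a polynomial constant. There is a point at which these vectors are polynomially bounded at all stages.

{\rm(iii)} If the mutable entries of the vector $g$ in \eqref{point} are bounded by a constant in the final seed, then they are polynomial at all stages.
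\end{lem}

\begin{proof}
A cluster variable of polynomial degree is a Laurent polynomial in the initial seed with positive coefficients and polynomial exponents. This gives (i). Together with \eqref{rect}
and Proposition~\ref{prop:seed}(ii), it gives the Lipschitz bound in (ii) from the initial stage to any other.

For the opposite direction, consider one mutation at $k$. Put $c_j=[b_{kj}]_+-b_{kj}\,y_k/(1+y_k)$ for mutable $j\ne k$. With the frozen variables fixed, we have
\begin{gather*}
d\log x_k'=-d\log x_k+\sum_jc_j\,d\log x_j,\\
d\log y_k'=-d\log y_k,\qquad d\log y_j'=d\log y_j+c_j\,d\log y_k.
\end{gather*}
The two Jacobian matrices are transposes of each other, and both are involutions. Hence, for any composition of mutations, the inverse of the Jacobian matrix for $\log y$
is the transpose of the Jacobian matrix for $\log x$. The latter is bounded by (i). For the last claim of (ii) take the point in \eqref{dim}.

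By \eqref{mut}, the mutable part of $-g$ obeys the tropical form of the rule for the $y_j$. So (iii) follows from (ii) by putting $y_k=\epsilon^{-g_k}$ in the final seed and letting $\epsilon\to0$.
\end{proof}

\section{Counting vertex covers}

Work in the final seed of Proposition~\ref{prop:seed}, and prescribe
\begin{equation}\label{g}
g_e=-1\quad(e\in E'),\qquad g_\alpha=\deg\alpha-1\quad(\alpha\in V'),
\end{equation}
with $g_k=0$ at the other mutable vertices. Here $\deg\alpha$ is the degree in $G'$. By Lemma~\ref{lem:lip}(iii) and the description of the initial seed, we can compute a tableau $T$ of polynomial size for which
$b_T=x^gF(y)$ has these entries. By \eqref{mut}, the frozen entries of $g$ are polynomial too. For a set $U$ of mutable vertices, let $F_U$ be obtained from $F$ by setting $y_j=0$ for $j\notin U$.

The next lemma says that $F_R$ is the generating function of the subrepresentations of a quiver representation with one-dimensional spaces.

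\begin{lem}\label{lem:thin}
We have
\[
F_R=\prod_{e\in E'}y_e\ \sum_{S\subset V'}\ \prod_{\alpha\in S}y_\alpha\prod_{e\cap S=\varnothing}\big(1+y_e^{-1}\big).
\]
\end{lem}

\begin{proof}
Relation \eqref{Fmut} holds for $F_U$ and mutations at vertices of $U$. Letting $y_k\to\infty$ in it shows that
\begin{equation}\label{deg}
\deg_{y_k}F_U\leqslant[-g_k]_+\qquad\text{if}\quad b_{kj}\geqslant0\quad\text{for all}\quad j\in U.
\end{equation}
Thus $F_R$ has degree at most one in each $y_e$.

Let $\alpha\in U\subset R$, and mutate at all $e\in U\cap E'$. This does not change the degree in $y_\alpha$. It makes \eqref{deg} applicable to $\alpha$,
and it replaces $g_\alpha$ with $\nu-1$, where $\nu$ is the number of edges at $\alpha$ not in $U$. So $\deg_{y_\alpha}F_U\leqslant[1-\nu]_+$.
Hence $F_R$ is multilinear, and any of its monomials which contains $y_\alpha$ contains $y_e$ for all edges $e$ at $\alpha$.

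Fix a monomial in the variables other than $y_\alpha$ which contains all these $y_e$. By \eqref{Fmut} for $k=\alpha$, its coefficient has the form
$y_\alpha^{g_\alpha}(1+y_\alpha)\,q(y_\alpha^{-1})$ with a polynomial $q$. Being of degree at most one, it is a constant multiple of $1+y_\alpha$.
Similarly, fix a monomial in the variables other than $y_e$ which contains neither end of $e$. Its coefficient has the form $(1+y_e)\,q(y_e^{-1})$, so it is a constant multiple of $1+y_e$.

Consider now a multilinear monomial which contains, with each $y_\alpha$, all $y_e$ at $\alpha$. We can delete first its factors $y_\alpha$ and then its factors $y_e$ without changing its coefficient.
So that coefficient is $1$. Summing these monomials gives the formula.
\end{proof}

Put
\[
K=2^{|V|+3},\qquad \kappa=\frac{(1+K)^2}{4K},\qquad \theta=\frac{2K}{1+K}.
\]
Define positive rational values $\eta$ of the variables in $R$ as follows. Take $1+\eta_e^{-1}=\kappa$ for a lower edge, and $1+\eta_e^{-1}=K$ for each half of an upper edge.
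Take $\eta_a=K$ for the midpoint $a$ of an upper edge. For $v\in V$ take $\eta_v=\theta^{\,d(v)}$, where $d(v)$ is the number of upper edges at $v$.

Suppose that $j$ ends of an upper edge lie outside $S$. Summing over its midpoint gives the factor $K+K^j$. This equals
$(1+K)\,\theta^j$ for $j=0,1$, and $(1+K)\,\theta^2\kappa$ for $j=2$. The powers of $\theta$ combine with the $\eta_v$ into a constant. Therefore
\begin{equation}\label{count}
F_R(\eta)=c\,\sum_{l=0}^{|E|}n_l\,\kappa^l,
\end{equation}
where $c$ is an explicit positive rational number of polynomial bit size, and $n_l$ counts the subsets of $V$ disjoint from exactly $l$ edges of $G$.
The sum in \eqref{count} becomes an integer after multiplication by $(4K)^{|E|}$. Since $\sum_l n_l=2^{|V|}<\kappa$, it determines all $n_l$, from the highest downwards.
So polynomially many digits of $F_R(\eta)$ determine $n_0$, the number of vertex covers of $G$.

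\begin{thm}\label{thm:eval}
Evaluating the dual canonical basis elements $b_T\in\Ac_{3,m}$ at rational matrices $M$ is $\sP$-hard. This remains true if all Pl\"ucker coordinates of $M$ are positive and an upper bound for the value is supplied.
\end{thm}

\begin{proof}
Counting the vertex covers of $3$-regular planar graphs is $\sP$-complete, even for bipartite graphs \cite{xzz}. So it suffices to approximate $F_R(\eta)$.

Consider the point $y^*$ with $y^*_k=2\eta_k$ for $k\in R$ and $y^*_k=1$ otherwise. By Lemma~\ref{lem:lip}(ii) and \eqref{rect}, it comes from initial cluster values with polynomial logarithms.
Compare these with the point in \eqref{dim}, using the positivity of the Laurent expansion of $b_T$ and Lemma~\ref{lem:lip}(i). We find that $b_T$ and $x^{-g}$ have polynomial logarithms there.
Hence $\log F(y^*)$ has a polynomial upper bound. If $0<y\leqslant y^*$ and $y_k\leqslant2\epsilon$ for all $k\notin R$, then positivity gives
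\[
0\leqslant F(y)-F_R(y)\leqslant2\epsilon\,F(y^*).
\]
We may therefore choose $\epsilon$, with $\log\epsilon^{-1}$ polynomial, so that this error is below the required precision.

Prescribe $y_k=\eta_k$ on $R$ and $y_k=\epsilon$ elsewhere. Run the mutations backwards with polynomially many significant digits, and use \eqref{rect} to get positive rational
initial cluster values. By Lemma~\ref{lem:lip}(ii) the rounding errors are amplified only by a polynomial factor, and the values have polynomial bit size.

There is a rational matrix $M$ with these Pl\"ucker coordinates. In reduced echelon form its entries are found one at a time from linear equations.
These entries, and the values of all cluster variables in the sequence, are Laurent polynomials of polynomial degree in the initial values. Their coefficients have one sign and, by \eqref{dim},
polynomial bit size. So they can all be computed exactly in polynomial time. The comparison with \eqref{dim} also gives an upper bound for $b_T(M)$ of polynomial bit size.

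From $b_T(M)$ we now get $F(y)=b_T(M)\,x^{-g}$ at a point $y$ as close to the prescribed one as we need. Since $F_R$ is multilinear with nonnegative coefficients, this gives the required approximation.
\end{proof}

We can now complete the proof of the Main Theorem. Let $N\geqslant3$. By Lemma~\ref{lem:pad}(ii), the values in Theorem~\ref{thm:eval} are values of basis elements for $\mathrm{SL}_N$ at matrices
with nonzero columns. By Proposition~\ref{prop:eval}, they can be computed in polynomial time from the dimensions of the modules $L(P_T)$. This proves the theorem for $\sll_N$.
For $N=2n+1$ the tuples $P_T$ satisfy the hypothesis of Proposition~\ref{prop:osp}. So the same dimensions are supplied by an oracle for $\Y(\osp_{1|2n})$, which proves the theorem for $\osp_{1|2n}$.

\begin{cor}
For every simple Lie algebra $\g$ of rank at least $3$, computing the $\g$-weight multiplicities of the $\Y(\g)$-modules $L(P)$ is $\sP$-hard.
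\end{cor}

\begin{proof}
The Dynkin diagram contains a subdiagram of type $A_2$, with simple roots $\alpha$ and $\beta$. Extend a pair of Drinfeld polynomials for $\sll_3$ by ones, rescaling the roots if necessary,
and let $\lambda$ be the highest weight. The pairing \eqref{pair} on the weights $\lambda-a\alpha-b\beta$ is the same for $\g$ and for $\sll_3$. So the dimension of the $\Y(\sll_3)$-module is the sum
of the multiplicities of these weights, and only polynomially many of them are nonzero.
\end{proof}

\begin{remark}
The Main Theorem excludes any formula for $\dim L(P)$ that can be evaluated in polynomial time, unless this is possible for all of $\sP$. It does not exclude formulas for special families, or sums
with exponentially many terms. For simple Lie algebras outside type $A$ we have proved hardness only for weight multiplicities, and we have no result for the types $B_2$ and $G_2$.
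\end{remark}

\end{document}
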